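\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oq}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oish}{\widetilde{O}}

\title{Getting Even: Optimal vertex fault tolerant emulators\\ for every fixed stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex fault tolerant $(2k-1)$-emulator approximates the distances of a graph within a factor $2k-1$ after any $f$ nodes fail. Bodwin, Dinitz, and Nazari [ITCS 2022] determined its optimal size up to logarithmic factors for odd $k$, and left a polynomial gap for every even $k\ge4$.

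We close this gap and remove the logarithms. For every fixed $k\ge 3$ and every $f$, each $n$-node weighted graph has such an emulator with $O(f^{1/2-1/(2k)}n^{1+1/k}+fn)$ edges. This matches their lower bound, which assumes the girth conjecture. At a polylogarithmic loss in size, the construction runs in near-linear time. In the same time it produces an \emph{edge} fault tolerant \emph{spanner} of that size, where earlier near-linear time constructions paid a factor of at least $f^{1-1/k}$.
\end{abstract}

\section{Introduction}

How many edges are needed to approximate all distances in a graph? The question has two standard forms, depending on whether new edges are allowed. All input graphs in this paper are simple and undirected, with $n$ nodes, $m$ edges, and positive edge weights $w$.

\begin{definition}[Spanners and Emulators]
A graph $H$ on the nodes of $G$ is a \emph{$t$-emulator} if, when each edge $(x,y)$ of $H$ is given weight $\dist_G(x,y)$, all nodes $u,v$ satisfy $\dist_H(u,v)\le t\cdot\dist_G(u,v)$. A \emph{$t$-spanner} is a subgraph of $G$ that satisfies this inequality with the original weights.
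\end{definition}

Every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS93}. Under the Erd\H{o}s girth conjecture \cite{Erd64}, emulators cannot do substantially better. The two objects separate once parts of the graph may fail.

\subsection{Fault-Tolerance}

Fault tolerant spanners of general graphs are due to Chechik, Langberg, Peleg, and Roditty \cite{CLPR10}. Fault tolerant emulators are due to Bodwin, Dinitz, and Nazari \cite{BDN22}. In their model an emulator edge acts like a link of an overlay network, which follows the shortest route that is still available.

\begin{definition}[Fault Tolerant Spanners]
A subgraph $H\subseteq G$ is an $f$-vertex fault tolerant ($f$-VFT) $t$-spanner if $H\setminus F$ is a $t$-spanner of $G\setminus F$ for every set $F$ of at most $f$ nodes. Taking $F$ to be a set of edges defines an $f$-EFT $t$-spanner.
\end{definition}

\begin{definition}[VFT Emulators]
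For $F\subseteq V$, let $H^F$ be the graph $H\setminus F$ in which each edge $(x,y)$ has weight $\dist_{G\setminus F}(x,y)$. We call $H$ an \emph{$f$-VFT $t$-emulator} of $G$ if
$\dist_{H^F}(u,v)\le t\cdot\dist_{G\setminus F}(u,v)$ whenever $|F|\le f$ and $u,v\notin F$.
\end{definition}

\subsubsection{Previous Results}

The \emph{price} of fault tolerance is the factor that multiplies $n^{1+1/k}$ in the size bound. For VFT spanners it is $f^{1-1/k}$, by a lower bound from \cite{BDPW18} and the following theorem, which we use once.

\begin{theorem}[\cite{BP19,BDR21}]\label{thm:bp}
Every $n$-node graph has an $f$-VFT $(2k-1)$-spanner with $O(f^{1-1/k}n^{1+1/k})$ edges, and one can be found in polynomial time.
\end{theorem}

For $k=2$, VFT emulators are no smaller than this \cite{BDN22}. For larger $k$ they are.

\begin{theorem}[\cite{BDN22}]\label{thm:bdn}
Fix $k\ge3$ and let $f\le n$. Every $n$-node graph has an $f$-VFT $(2k-1)$-emulator with $\Oish(f^{1/2-1/(2k)}n^{1+1/k}+fn)$ edges if $k$ is odd, and with $\Oish(f^{1/2}n^{1+1/k}+fn)$ edges if $k$ is even. Assuming the girth conjecture, some graphs require $\Omega(f^{1/2-1/(2k)}n^{1+1/k})$ edges.
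\end{theorem}

This leaves the exponent of $f$ open for every even $k\ge4$. The same dependence on parity appears in the EFT spanners of \cite{BDR22}, and parity also limits the edge fault tolerant emulators of \cite{BDN23}. Recent work has treated other fault models and other kinds of stretch \cite{BL26,PPT26}. To our knowledge, Theorem~\ref{thm:bdn} has not been improved.

There is also a gap in running time. Parter \cite{Par22} attains the price $\Oish(f^{1-1/k})$ in near-linear time. The constructions with price around $f^{1/2}$, for both VFT emulators and EFT spanners, are greedy and solve a cut problem for each input edge \cite{BDN22,BDR22}.

\subsection{Our Results}

\begin{table}[t]\centering
\begin{tabular}{lllll}
\toprule
Object & $k$ & Price & Time & Source\\
\midrule
VFT emulator & odd & $\Oish(f^{1/2-1/(2k)})$ & polynomial & \cite{BDN22}\\
 & even & $\Oish(f^{1/2})$ & polynomial & \cite{BDN22}\\
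 & all & $\Omega(f^{1/2-1/(2k)})$ & & \cite{BDN22}\\
 & all & $O(f^{1/2-1/(2k)})$ & polynomial & Theorem~\ref{thm:main}\\
 & all & $\Oish(f^{1/2-1/(2k)})$ & near-linear & Theorem~\ref{thm:fast}\\
\midrule
EFT spanner & odd & $O(f^{1/2-1/(2k)})$ & polynomial & \cite{BDR22}\\
 & even & $O(f^{1/2})$ & polynomial & \cite{BDR22}\\
 & all & $\Oish(f^{1/2-1/(2k)})$ & near-linear & Theorem~\ref{thm:fast}\\
\bottomrule
\end{tabular}
\caption{The price of fault tolerance for fixed $k\ge3$. Additive $fn$ terms are omitted.}\label{tbl}
\end{table}

We show that parity plays no role (see Table~\ref{tbl}).

\begin{theorem}[Main Result]\label{thm:main}
For every fixed $k\ge3$ and every $f\ge1$, every $n$-node graph has an $f$-VFT $(2k-1)$-emulator $H$ with
\[|E(H)|=O_k\left(f^{\frac12-\frac1{2k}}\,n^{1+\frac1k}+fn\right).\]
A randomized polynomial-time algorithm finds one of this expected size.
\end{theorem}

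For example, at stretch $7$ the price falls from $\Oish(f^{1/2})$ to $O(f^{3/8})$.

\begin{corollary}\label{cor:tight}
For fixed $k\ge3$ and $1\le f<n$, the bound of Theorem~\ref{thm:main} is optimal up to a constant factor, assuming the girth conjecture. For $f\ge n^{2/(k+1)}$ the optimal size is $\Theta(fn)$ unconditionally.
\end{corollary}

Our construction never searches for a fault set, and so it can be made fast.

\begin{theorem}[Near-Linear Time]\label{thm:fast}
For every fixed $k\ge3$ there is an algorithm with expected running time $\Oish(m+n)$ that outputs graphs $H_0\subseteq H$ with expected size
\[O_k\left(f^{\frac12-\frac1{2k}}\,n^{1+\frac1k}\log^2n+fn\log^3 n\right).\]
With high probability, $H$ is an $f$-VFT $(2k-1)$-emulator and $H_0$ is an $f$-EFT $(2k-1)$-spanner.
\end{theorem}

The running time does not depend on $f$. For the spanner, this running time is the point of the theorem.

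\subsection{Open Problems}

Our hidden constants are $k^{O(k)}$, and our fast algorithm is sequential.

\begin{oq}[Growing $k$]
Does Theorem~\ref{thm:main} hold with a hidden factor polynomial in $k$?
\end{oq}

\begin{oq}[Distributed Constructions]
Can the spanner of Theorem~\ref{thm:fast} be built in polylogarithmically many rounds of the CONGEST model?
\end{oq}

\section{Technical Overview and Outline}

\subsection{Algorithm}

We use an observation that also lies behind the double-blocking sets of \cite{BDN23}. Take a cycle with at most $k+1$ edges through $(u,v)$. Suppose that one other edge $(s,t)$ of the cycle is absent from the surviving graph, and that the remaining edges are no heavier than $(u,v)$. An emulator reroutes $(s,t)$ around the cycle, \emph{through $(u,v)$ itself}, so $(s,t)$ weighs at most $k\cdot w(u,v)$. The cycle therefore still gives stretch $2k-1$. In \cite{BDN23} the absent edge has failed. Here, as with the sampled edges of \cite{BDN22}, it need never have been an edge of $G$.

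We build these short cycles directly. Each node grows a \emph{fan} of disjoint walks to randomly sampled \emph{centers}. This follows Parter's fault tolerant version \cite{Par22} of Baswana--Sen clustering \cite{BS07}. Emulator edges join pairs of centers. An edge $(u,v)$ can be dropped once $2f+1$ disjoint emulator edges run between the centers of $u$ and those of $v$.

\subsection{Analysis}

Let $d$ be the target average degree. Informally, let $N_a$ be the number of nodes that a node reaches by walks of length $a$, so that $N_1=d$. The larger $N_a$ is, the fewer centers we need. With fans of depths $a$ and $b$ at the two ends of each edge, about $fn^2/(N_aN_b)$ emulator edges suffice. The stretch allows $a+b=k-1$.

We show that for each edge, either one endpoint can deepen its fan by two and gain a factor $d^2/f$, or the edge can be dropped at once. This is a local counterpart of the alternating paths of \cite{BDR22}. Starting from $a=b=1$, it handles odd $k$.

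For even $k$ we must also deepen one fan by a single edge. Two nodes may have $f$ common neighbors, so this appears to gain only $d/f$, which leads to the old price $f^{1/2}$. Here our argument resembles that of \cite{BDN23}: we treat short paths separately, using shorter cycles, and count the paths with common endpoints in aggregate instead of pair by pair. Suppose the $2$-paths collide more than $\sqrt f$ times on average at \emph{both} ends of the edges. We show that the $3$-paths through those edges then concentrate on few endpoint pairs, so that $4$-cycles protect the edges cheaply. Every other edge has an endpoint that gains $d/\sqrt f$, which is what the optimal bound requires. The $4$-cycles give stretch $5$, and this is why $k=2$ is an exception.

\subsection{Outline}

Section~\ref{sec:tools} gives the two subroutines. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from two lemmas on deepening fans, which are proved in Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:fast} proves Theorem~\ref{thm:fast}, and Section~\ref{sec:lower} proves Corollary~\ref{cor:tight}.

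\section{Algorithm and Short Cycles}\label{sec:tools}

Hidden constants may depend on $k$. We order the edges of $G$ by nondecreasing weight, breaking ties once and for all. The words \emph{earlier} and \emph{later} refer to this order. Put
\begin{equation}\label{eq:par}
\begin{gathered}
R=4k^2f,\qquad \Lambda=\lceil 24k\,n^{2/R}\rceil,\qquad \gamma=2k/\Lambda,\qquad r_a=R\Lambda^{k-a},\\
d=\left\lceil f^{\frac12-\frac1{2k}}n^{\frac1k}\right\rceil+R\Lambda^k,\qquad p=\frac{\sqrt f}{\Lambda d}.
\end{gathered}
\end{equation}
Then $R\Lambda\le r_a\le d$ for $1\le a\le k-1$, and $d^k\ge f^{(k-1)/2}n$. When $f\ge\log n$, the number $\Lambda$ is bounded and each $r_a$ is $\Theta(f)$. Treating $f\ge\log n$ and $f<\log n$ separately gives
\[R\Lambda^k=O\left(fn^{1/(2kf)}\right)=O\left(f+n^{1/k}\right).\]
So it is enough to build an emulator with $O(nd)$ edges. We assume $d\le n$, since otherwise $G$ itself will do.

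\subsection{Fans and Correctness}

We say that $H$ \emph{protects} an edge $e=(u,v)$ of $G$ if $\dist_{H^F}(u,v)\le(2k-1)w(e)$ for all $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$. Adding $e$ to $H$ protects it, and adding edges never destroys protection. If all edges are protected, then summing along a shortest path of $G\setminus F$ shows that $H$ is an $f$-VFT $(2k-1)$-emulator.

\begin{definition}[Fans]
The \emph{body} of a walk $(x_0,x_1,\dots,x_a)$ is the set $\{x_1,\dots,x_a\}$. A \emph{fan} at $x$ of depth $a\ge1$ and size $r$ is a set of $r$ walks in $G$ of length $a$ starting at $x$, whose bodies are pairwise disjoint and avoid $x$. The last nodes of these walks are its \emph{centers}. We write $C(x)$ for the set of centers.
\end{definition}

A set of ordered pairs is a \emph{matching} if its first coordinates are distinct and its second coordinates are distinct. A pair $(s,s)$ counts as an edge of $H$ of weight zero.

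\begin{lemma}[Short Cycles]\label{lem:protect}
Let $e=(u,v)$ be an edge. Suppose $u$ and $v$ have fans of depths $a$ and $b$ with $a+b\le k-1$, whose edges lie in $H$ and are earlier than $e$. If $H$ contains a matching of $2f+1$ pairs from $C(u)\times C(v)$, then $H$ protects $e$.
\end{lemma}
\begin{proof}
Each node of $F$ lies on at most one walk of each fan. So for some pair $(s,t)$ of the matching, both the walk from $u$ to $s$ and the walk from $v$ to $t$ avoid $F$. Together with $e$, they show that $\dist_{G\setminus F}(s,t)\le k\cdot w(e)$. The two walks and the emulator edge $(s,t)$ then give $\dist_{H^F}(u,v)\le(k-1)w(e)+k\cdot w(e)$.
\end{proof}

\subsection{Covering Edges by Center Pairs}

Designate one endpoint of each edge as left and the other as right. A \emph{port} is a node together with a side, so there are $2n$ ports, and each edge joins a left port to a right port. Inside a walk or a set of nodes, a port stands for its node.

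\begin{definition}[Equipped Sets]
An edge set $E'$ is \emph{equipped} if each port it touches has a fan whose edges are earlier than all edges of $E'$ at that port. Fans on the same side must have equal depths and equal sizes. For $\Psi\subseteq V\times V$ and $e=(u,v)\in E'$ with left port $u$, let $\beta_e$ be the fraction of $C(u)\times C(v)$ that lies outside $\Psi$. The \emph{excess} of $\Psi$ is
\[\exc(\Psi)=\sum_{e\in E'}\max(0,\beta_e-\gamma).\]
\end{definition}

The next lemma says that $E'$ is cheap to protect if some small set $\Psi$ has small excess. Sampling pairs independently would lose a logarithm, so we use min-wise sampling \cite{Bro97}.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $E'$ be equipped with left fans of size $x$ and right fans of size $y$, where $R\Lambda\le x,y\le d$ and the two depths sum to at most $k-1$. Given any $\Psi$, we can protect all of $E'$ by adding in expectation
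\[O\left(nd+\frac{f|\Psi|}{xy}+\exc(\Psi)\right)\quad\text{edges.}\]
\end{lemma}
\begin{proof}
Add the $O(nd)$ edges of the fans. Perform $R$ independent \emph{trials}. In each trial, every node draws a left and a right priority, independently and uniformly from $[0,1]$. A left priority is \emph{low} if it is at most $3/x$, and a right priority is low if it is at most $3/y$. Let $\Psi^*$ consist of the pairs $(s,t)\in\Psi$ for which, in some trial, both the left priority of $s$ and the right priority of $t$ are low. Add $\Psi^*$ to $H$. We have $\E|\Psi^*|\le9R|\Psi|/(xy)$.

In each trial, a port is \emph{represented} by its center of least priority on its side. The representatives of $u$ and $v$ form the \emph{pair} of $e=(u,v)$ in that trial. These $R$ pairs are independent and uniform in $C(u)\times C(v)$.

A port is \emph{silent} in a trial if the priority of its representative is not low. This has probability at most $\exp(-3)<1/20$. A port is \emph{exceptional} if it is silent in more than $R/8$ trials. By Hoeffding's inequality, this has probability at most $\exp(-R/100)$.

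A trial is \emph{wasted} for $e$ if its pair lies outside $\Psi$, or agrees in some coordinate with the pair of a previous trial. Given the previous trials, this has probability at most $\beta_e+2/\Lambda\le\beta_e+\gamma$. Call $e$ \emph{unlucky} if more than $R/2$ trials are wasted for it.

Suppose $e$ is not unlucky and has no exceptional port. Then at least $R/4>2f$ trials are not wasted and have no silent port of $e$. Their pairs form a matching in $\Psi^*$, so Lemma~\ref{lem:protect} applies. Two kinds of edges remain.
\begin{itemize}
\item We add every unlucky edge to $H$. If $\beta_e\le2\gamma$, then $e$ is unlucky with probability at most $2^R(3\gamma)^{R/2}=(24k/\Lambda)^{R/2}\le1/n$. If $\beta_e>2\gamma$, then by Markov's inequality the probability is at most $2(\beta_e+\gamma)\le6(\beta_e-\gamma)$. So we add at most $n+6\,\exc(\Psi)$ edges in expectation.

\item Let $X$ be the set of nodes with an exceptional port, and let $z=|X|$. If $z>0$, split $V$ into $\lceil n/z\rceil$ sets $V_i$ of size at most $z$. Add the spanner of Theorem~\ref{thm:bp} for each graph $G[X\cup V_i]$. This protects every edge that touches $X$, and it costs $O(fnz^{1/k})$ edges. By concavity, the expected cost is $O\big(f\exp(-R/(100k))\,n^{1+1/k}\big)=O(n^{1+1/k})=O(nd)$.\qedhere
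\end{itemize}
\end{proof}

\subsection{Growing Fans}

A port $t$ grows a fan from a list of \emph{offers}. Each offer $o$ is a walk of length at most $k-1$ from $t$ to a given node set $S$, and has a \emph{rate} $q(o)\in(0,1]$. All rates equal $1$ until Section~\ref{sec:fast}. The \emph{time} of an offer is its latest edge. The list is sorted by time, with ties broken in a fixed way.

We are also given a target size $r$ and a random set $S'\subseteq S$. It contains each node of $S$ with probability $\rho$, independently of the other nodes and of the list.

\medskip
\noindent\textbf{Procedure \textsc{Grow}.} Start with an empty fan, $W_t=\{t\}$ and $Z_t=\emptyset$. For each offer $o$ in order:
\begin{enumerate}
\item \emph{Keep} $o$ with probability $q(o)$. If $o$ is not kept, or its body meets $W_t$, move to the next offer.
\item Put the last node of $o$ into $Z_t$.
\item If that node is in $S'$, add $o$ to the fan and add its body to $W_t$. Stop if the fan now has size $r$.
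\end{enumerate}

If the fan reaches size $r$, then $t$ is \emph{closed} and $\tau(t)$ is the time of the last offer added. Otherwise $t$ is \emph{open} and $\tau(t)=\infty$. From now on $W_t$ and $Z_t$ denote the final sets. Note that $|W_t|\le kr$. An offer is \emph{missed} if its time is earlier than $\tau(t)$, its body avoids $W_t$, and its last node is not in $Z_t$.

\begin{lemma}[Growth Lemma]\label{lem:grow}
We have $\E|Z_t|\le r/\rho$, and the expected sum of the rates of the missed offers is at most $r/\rho$. If all rates are $1$, no offer is missed.
\end{lemma}
\begin{proof}
Reveal whether a node is in $S'$ only when it first enters $Z_t$. With probability $\rho$ it is, and then the fan gains a walk. The fan gains at most $r$ walks, so $\rho\,\E|Z_t|\le r$.

Call an offer \emph{fresh} if the procedure reaches it, and at that moment its body avoids $W_t$ and its last node is not in $Z_t$. This is decided before its coin is tossed. The set $Z_t$ grows exactly when a fresh offer is kept, so the expected sum of the rates of the fresh offers equals $\E|Z_t|$. Every missed offer is fresh and was not kept.
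\end{proof}

\section{Main Size Analysis (assuming the two steps)}\label{sec:main}

\begin{definition}[Instances and Steps]
An \emph{$(a,b)$-instance} with \emph{pools} $(S_L,S_R)$ is an equipped set whose left fans have depth $a$, size $r_a$ and centers in $S_L$, and whose right fans have depth $b$, size $r_b$ and centers in $S_R$.

A \emph{step of length $i$} on such an instance $E'$ draws $S_L'\subseteq S_L$ and $S_R'\subseteq S_R$, keeping each node with probability $p^i$ by fresh independent coins. It adds some edges to $H$, and outputs two disjoint subsets of $E'$, its \emph{children}. The first is an $(a+i,b)$-instance with pools $(S_L',S_R)$. The second is an $(a,b+i)$-instance with pools $(S_L,S_R')$. All other edges of $E'$ must be protected.
\end{definition}

\begin{lemma}[Single Step]\label{lem:one}
A $(1,1)$-instance with $S_L=S_R$ admits a step of length $1$ that adds $O(nd)$ edges in expectation.
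\end{lemma}

\begin{lemma}[Double Step]\label{lem:two}
An $(a,b)$-instance with $a+b\le k-3$ admits a step of length $2$ that adds $O(nd)$ edges in expectation.
\end{lemma}

Both steps begin in the same way. We run \textsc{Grow} at each left port with $S_L'$ and target $r_{a+i}$, and at each right port with $S_R'$ and target $r_{b+i}$. We then \emph{split} the edges $e=(u,v)$ of $E'$, where $u$ is the left port, by the first rule that applies.
\begin{itemize}
\item If $e$ is later than $\tau(u)$, it goes to the first child, which uses the new left fans and the old right fans.
\item If $e$ is later than $\tau(v)$, it goes to the second child, which uses the old left fans and the new right fans.
\item If $e$ equals $\tau(u)$ or $\tau(v)$, we add it to $H$. There are at most $2n$ such edges.
\item Otherwise $e$ is earlier than both $\tau(u)$ and $\tau(v)$, and we call it \emph{stuck}.
\end{itemize}
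The new fan of a closed port $t$ has no edge later than $\tau(t)$, so both children are instances. To prove the two lemmas, it remains to choose the offers and to protect the stuck edges.

\subsection{Proof Wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_1$ contain each node independently with probability $r_1/d$. Run \textsc{Grow} at each port $t$ with $S=V$, $S'=S_1$ and target $r_1$, taking the edges at $t$ as the offers. Since $G$ is simple, exactly $|Z_t|$ edges at $t$ are no later than $\tau(t)$, and $\E|Z_t|\le d$. Add these edges to $H$. The other edges form a $(1,1)$-instance with pools $(S_1,S_1)$.

If $k$ is even, apply Lemma~\ref{lem:one} once. Now $a+b$ has the parity of $k-1$ in every instance. Apply Lemma~\ref{lem:two} repeatedly until every instance has $a+b=k-1$. This takes fewer than $2^k$ steps and leaves fewer than $2^k$ instances.

To each final instance, apply Lemma~\ref{lem:cover} with $\Psi=S_L\times S_R$, which has excess zero. Given $S_1$, the two pools are independent samples of $S_1$ with probabilities $p^{a-1}$ and $p^{b-1}$. Since $nr_1/d\ge1$, we have $\E|S_1|^2\le2(nr_1/d)^2$. Also $r_1^2/(r_ar_b)=\Lambda^{k-3}$. Hence
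\[\frac{f\,\E|\Psi|}{r_ar_b}\le 2f\,(p\Lambda)^{k-3}\,\frac{n^2}{d^2}=\frac{2f^{(k-1)/2}n^2}{d^{k-1}}\le 2nd.\]
All edges are now protected, and $\E|E(H)|=O(nd)$. The offer lists used below have polynomial length, so the algorithm runs in polynomial time.
\end{proof}

\section{The Single Step (even $k$)}\label{sec:one}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
For each edge $e=(u,v)$ of the instance, offer $(v,u,s)$ to $v$ for every $s\in C(u)$, and offer $(u,v,t)$ to $u$ for every $t\in C(v)$. Here $C(\cdot)$ refers to the old fans. All these offers have time $e$. By Lemma~\ref{lem:grow}, every port $x$ has
\begin{equation}\label{eq:z1}
\E|Z_x|\le r_2/p=r_1d/\sqrt f .
\end{equation}
Add to $H$ each stuck edge $(u,v)$ with $u\in W_v$ or $v\in W_u$. There are at most $2nkr_2=O(nd)$ of these. We protect the other stuck edges by Lemma~\ref{lem:cover}, using the old fans. For nodes $s,t$, define
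\begin{align*}
A(s,t)&=\{\text{left ports }u:\ s\in C(u),\ t\in Z_u\},\\
B(s,t)&=\{\text{right ports }v:\ t\in C(v),\ s\in Z_v\}.
\end{align*}
A port $x$ belongs to exactly $r_1|Z_x|$ of these sets. So by \eqref{eq:z1},
\begin{equation}\label{eq:ab}
\E\sum_{s,t}|A(s,t)|\le\frac{nd\,r_1^2}{\sqrt f}\qquad\text{and}\qquad\E\sum_{s,t}|B(s,t)|\le\frac{nd\,r_1^2}{\sqrt f}.
\end{equation}
Take $\Psi=\{(s,t):|A(s,t)|\ge\sqrt f\}$. The first bound in \eqref{eq:ab} gives $f\,\E|\Psi|/r_1^2\le nd$.

It remains to bound the excess. Let $(u,v)$ be a remaining stuck edge. No offer is missed, so $C(u)\setminus W_v\subseteq Z_v$ and $C(v)\setminus W_u\subseteq Z_u$. Thus all but a fraction $2kr_2/r_1=\gamma$ of the pairs $(s,t)\in C(u)\times C(v)$ satisfy both $u\in A(s,t)$ and $v\in B(s,t)$. For a fixed pair $(s,t)$, at most $|A(s,t)|\,|B(s,t)|$ edges satisfy these two conditions, because $G$ is simple. Therefore
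\[\exc(\Psi)\le\frac1{r_1^2}\sum_{(s,t)\notin\Psi}|A(s,t)|\,|B(s,t)|\le\frac{\sqrt f}{r_1^2}\sum_{s,t}|B(s,t)|.\]
By the second bound in \eqref{eq:ab}, the expectation is at most $nd$. The two depths sum to $2\le k-1$, so Lemma~\ref{lem:cover} applies and adds $O(nd)$ edges in expectation.
\end{proof}

\section{The Double Step}\label{sec:two}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Consider two edges $tv$ and $vu$ of the instance that share the port $v$, with $tv$ earlier than $vu$. For each walk $P$ in the old fan of $u$, offer to $t$ the walk $(t,v,P)$ that follows $tv$, then $vu$, then $P$. Its time is $vu$. The ports $t$ and $u$ are on the same side, so this offer ends in the pool on the side of $t$. By Lemma~\ref{lem:grow}, every left port $t$ has
\begin{equation}\label{eq:z2}
\E|Z_t|\le r_{a+2}/p^2=r_ad^2/f\qquad\text{and}\qquad|W_t|\le kr_{a+2}\le\gamma r_a .
\end{equation}

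Direct each stuck edge toward the port with the later value of $\tau$, breaking ties arbitrarily. We treat the edges directed from right to left. The others are symmetric.

Add to $H$ every edge $v\to t$ with $v\in W_t$. Then, at each right port $v$, add the $d$ earliest of its other outgoing edges, or all of them if there are fewer. This costs $O(nd)$ edges. Let $E''$ be the set of edges that remain. If $v$ has an edge in $E''$, then the $d$ edges just chosen at $v$ form a fan of depth $1$ and size $d$, which we call a \emph{star}. Let $\Gamma(v)$ be its set of centers. Equip $E''$ with the old fans on the left and the stars on the right, and take
\[\Psi=\{(s,t):\ t\text{ is a left port and }s\in Z_t\}.\]
By \eqref{eq:z2}, $f\,\E|\Psi|/(r_ad)\le nd$.

To bound the excess, take an edge $v\to u$ of $E''$, a center $t\in\Gamma(v)$, and a walk $P$ from $u$ to $s$ in the old fan of $u$. Then $(t,v,P)$ is an offer. Its time $vu$ is earlier than $\tau(v)$, because $vu$ is stuck. Moreover $\tau(v)$ is no later than $\tau(t)$, because the edge $vt$ points to $t$. No offer is missed and $v\notin W_t$. So $(s,t)\in\Psi$ unless one of the following holds.
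\begin{enumerate}
\item[(i)] The body of $P$ meets $W_t$. The bodies in a fan are disjoint, so for each $t$ this holds for at most $|W_t|\le\gamma r_a$ walks $P$. This case contributes at most $\gamma$ to $\beta_e$.
\item[(ii)] The node $u$ lies in $W_t$. Summed over all edges leaving $v$, this case contributes at most $\frac1d\sum_{t\in\Gamma(v)}|W_t|=O(d)$.
\end{enumerate}
Hence $\exc(\Psi)=O(nd)$. The two depths sum to $a+1\le k-1$, and Lemma~\ref{lem:cover} finishes the proof.
\end{proof}

\section{Near-Linear Time Version}\label{sec:fast}

In this section we replace $f$ by $g=Kf\lceil\log n\rceil^2$ in \eqref{eq:par}, and so in all the size estimates above. Here $K$ is a large integer constant. If $m\le nd$ we return $G$. Otherwise we build a subgraph $H_0\subseteq G$ and a set of \emph{bought} pairs, and $H$ is their union. Edges of $G$ that were added to $H$ above now go into $H_0$.

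Call an edge $e=(u,v)$ \emph{settled} if $H$ protects it against $f$ vertex faults, and also $\dist_{H_0\setminus F}(u,v)\le(2k-1)w(e)$ for every set $F$ of at most $f$ edges other than $e$. Edges of $H_0$ are settled. If all edges are settled, then $H$ and $H_0$ have the stretch required by Theorem~\ref{thm:fast}.

Two things were slow: computing $\Psi$, and listing the offers. We deal with them in turn. We use the standard fact that one can sample each element of an indexed set with a common probability in time $\Oish(1+\text{sample size})$, by geometric skips.

\subsection{Covering Without Knowing $\Psi$}

An equipped set has \emph{load} at most $\ell$ if, for every edge of $G$, the fan walks through that edge end at no more than $\ell$ distinct centers.

\begin{lemma}\label{lem:fastcover}
Let $E'$ be as in Lemma~\ref{lem:cover}. There is an algorithm, not given $\Psi$, that runs in expected time $\Oish(|E'|+nd)$ and for every $\Psi$ adds $O(nd+g|\Psi|/(xy)+\exc(\Psi))$ edges in expectation. If the load is $O(\log n)$, it settles all of $E'$ with high probability.
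\end{lemma}
\begin{proof}
Add the fans to $H_0$. Run the trials of Lemma~\ref{lem:cover}, generating only the low priorities. A node has $O(1)$ of these in expectation. So in expected time $\Oish(nd)$, every port can tabulate its representatives in the trials where it is not silent.

Scan $E'$ in order. For the current edge $e$, let $\phi_e$ be the fraction of trials in which neither port of $e$ is silent and the pair of $e$ has already been bought during this scan. Estimate $\phi_e$ within $1/32$ by sampling $O(\log n)$ trials. If the estimate is at least $3/32$, discard $e$. Otherwise add $e$ to $H_0$ and choose one more trial at random. If neither port is silent in it and its pair is not yet bought, buy the pair, with $e$ as its \emph{buyer}. This takes $\Oish(1)$ time per edge.

\emph{Size.} Fix $\Psi$, and use the terms from the proof of Lemma~\ref{lem:cover}. As $K$ is large, the expected number of edges with an inaccurate estimate or an exceptional port is $O(1)$. The expected number of unlucky edges is at most $n+6\,\exc(\Psi)$. Any other edge $e$ that we add has $\phi_e\le1/8$. It also has at least $R/4$ trials in which neither port is silent and the pair lies in $\Psi^*$. So it buys a new pair of $\Psi^*$ with probability at least $1/8$. The expected number of such edges is thus at most $8\,\E|\Psi^*|=O(g|\Psi|/(xy))$. Each added edge buys at most one pair.

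\emph{Correctness.} A given center represents a given port in at most one trial in expectation. So with high probability no center represents the same port in more than $\lambda=O(\log n)$ trials, and all estimates are accurate. A discarded edge $e=(u,v)$ then has $\phi_e\ge1/16$. Choosing greedily, we find a matching of at least $R/(32\lambda)$ bought pairs in $C(u)\times C(v)$. For load $\ell=O(\log n)$ and large $K$, this number exceeds $f(2\ell+1)$. In particular, Lemma~\ref{lem:protect} shows that $H$ protects $e$.

For edge faults, let $(s,t)$ be a pair of the matching and let $(u',v')$ be its buyer. Four fan walks and the buyer form a walk
\[u\leadsto s\leadsto u'\to v'\leadsto t\leadsto v\]
in $H_0$. It has at most $2k-1$ edges, all earlier than $e$. A failed edge is the buyer of at most one pair, and it lies on the fan walks of at most $2\ell$ pairs of the matching. So one of these walks survives $f$ edge faults.
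\end{proof}

\subsection{Sampling the Offers}

The fan, $W_t$ and $\tau(t)$ depend only on the offers that are kept and end in $S'$. We generate and sort only those. The sets $Z_t$ and $\Psi$ now appear only in the analysis.

\paragraph{The single step.} Give every offer the rate $1/\sqrt g$. After listing the sampled centers of each port, we generate $2|E'|r_1p/\sqrt g=O(|E'|)$ offers in expectation. By Lemma~\ref{lem:grow}, each port misses at most $\sqrt g\cdot r_2/p=r_1d$ offers in expectation. A missed offer adds at most $1/r_1$ to one value $\beta_e$. So the expected excess in Section~\ref{sec:one} rises by $O(nd)$, and the rest of that proof is unchanged.

\paragraph{The double step.} Above, the directions of the edges were chosen after the offers had been processed. We now choose them beforehand, and in exchange we \emph{postpone} some edges.

\begin{lemma}\label{lem:fasttwo}
Let $E'$ be an $(a,b)$-instance with $a+b\le k-3$ and load $O(\log n)$. In expected time $\Oish(|E'|+nd)$, adding $O(nd)$ edges in expectation, we can produce the two children of a step of length $2$ while postponing at most $\frac{199}{200}|E'|$ edges. With high probability, every edge that is neither postponed nor in a child is settled.
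\end{lemma}
\begin{proof}
If $|E'|\le100nd$, add $E'$ to $H_0$ and leave the children empty. Otherwise, call the last $\lfloor\deg(x)/4\rfloor$ edges of $E'$ at a port $x$ \emph{late at $x$}, and let $\mu(x)$ be the last edge at $x$ that is not late. At least $|E'|/2$ edges are late at neither port. Direct each of them toward the port with the later value of $\mu$, breaking ties arbitrarily.

For each port $v$ with at least $4d$ outgoing edges, let $D_v$ be half their number, rounded down. Let $T(v)$ be the heads of the first $D_v$ of them, and $U(v)$ the heads of the last $D_v$. Then
\[\sum_vD_v\ge|E'|/4-4nd\ge|E'|/5.\]

For $t\in T(v)$, $u\in U(v)$ and $P$ in the old fan of $u$, offer $(t,v,P)$ to $t$ at rate $d/(gD_v)$. Run \textsc{Grow} with the same targets as before. Let $r\le d$ be the old fan size on the side of $t$. To generate the offers through $v$, list the choices of $(u,P)$ that end in the new pool, and sample from the product of this list with $T(v)$. The list has expected length $D_vrp^2\le D_v$. The sample has expected size $D_v^2rp^2\cdot d/(gD_v)\le D_v$. This gives the time bound.

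No edge of an offer $(t,v,P)$ is later than $\mu(v)$, and $\mu(v)$ is no later than $\mu(t)$. So an edge that is late at a closed port can be \emph{passed} to the child that uses the new fan of that port. We pass each such edge to one child.

Call $v$ \emph{good} if at least half of $T(v)$ is open. For good $v$, let $\Gamma(v)$ be a uniformly random set of $d$ open ports in $T(v)$. We \emph{cover} the edges from $v$ to $U(v)$ by Lemma~\ref{lem:fastcover}, using the star to $\Gamma(v)$ at the tail and the old fans at the heads. There is one call for each direction. All edges that are neither passed nor covered are postponed.

\emph{Progress.} If $v$ is not good, it has more than $D_v/2$ edges to closed ports. Each port $t$ has at least $\deg(t)/4-1$ late edges, and an edge is late at no more than two ports. So
\[\sum_{v\text{ not good}}D_v\le2\sum_{t\text{ closed}}\deg(t)\le16\cdot\#\text{passed}+16n.\]
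Hence $\#\text{covered}+16\cdot\#\text{passed}\ge|E'|/5-16n\ge|E'|/10$, which proves the bound on postponed edges.

\emph{Size.} Define $\Psi$ as in Section~\ref{sec:two}, so that $g\,\E|\Psi|/(rd)\le nd$. Every port in a star is open. So a pair lies outside $\Psi$ only in cases (i) and (ii) of that section, which are bounded as before, or in one of two new cases. A port of $T(v)$ enters $\Gamma(v)$ with probability at most $2d/D_v$.
\begin{enumerate}
\item[(iii)] The node $v$ lies in $W_t$. There are $O(nd)$ such pairs $(v,t)$. Each adds at most $(2d/D_v)(D_v/d)=2$ to the expected excess.
\item[(iv)] The offer $o=(t,v,P)$ is missed. It adds at most $(2d/D_v)/(rd)=q(o)\cdot2g/(rd)$ to the expected excess. By Lemma~\ref{lem:grow}, the missed offers of $t$ have expected total rate at most $rd^2/g$. So they add at most $2d$.
\end{enumerate}
The expected excess is $O(nd)$, as required.
\end{proof}

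\subsection{Proof of Theorem~\ref{thm:fast}}

A \emph{round} runs the algorithm of Section~\ref{sec:main} on the edges not yet dealt with, using the subroutines of this section.

We first check that all loads are $O(\log n)$ with high probability. Fans of depth $1$, including stars, contribute at most $2$. A new walk consists of one or two edges followed by an old fan walk with the same center. An edge is the first edge of at most one new walk at each of its two ports. In a double step, the second edge $vu$ leads only to centers of $u$ that lie in the new pool. The expected number of these is at most $dp^2\le1$, so there are $O(\log n)$ with high probability. Thus each step raises the load by $O(\log n)$, with a constant that does not depend on $K$.

Each round takes expected time $\Oish(m+nd)=\Oish(m)$ and adds $O(nd)$ edges in expectation. An edge meets fewer than $k$ double steps in a round. By Lemma~\ref{lem:fasttwo} and induction over the steps, at least a $200^{-k}$ fraction of the edges of a round are never postponed, and with high probability these are all settled. We give the postponed edges to the next round. After $O(\log n)$ rounds none remain. The expected size is therefore $O(nd\log n)$, where $d=O(g^{1/2-1/(2k)}n^{1/k}+g)$. Substituting $g=O(f\log^2n)$ gives the stated bound.\qed

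\section{Lower Bounds}\label{sec:lower}

The matching lower bounds are already known, and we only collect them.

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The first term of Theorem~\ref{thm:main} is necessary by Theorem~\ref{thm:bdn}. For the second, we recall a folklore argument. Take a graph with $\Omega(fn)$ edges and maximum degree at most $1+f/2$. For any edge $(u,v)$, failing all other neighbors of $u$ and $v$ leaves $\{u,v\}$ as a component. So every emulator of finite stretch contains $(u,v)$. Finally, the second term dominates the first exactly when $f\ge n^{2/(k+1)}$.
\end{proof}

The girth conjecture cannot be avoided for small $f$. By \cite{BP19}, every graph has a $1$-VFT $(2k-1)$-spanner whose size is within a constant factor of the largest $n$-node graph of girth greater than $2k$. A matching lower bound for $f=1$ would therefore prove the conjecture.

\end{document}
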